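# Rigidity of p-adic wavelets, and non-Haar multiresolution analyses for odd p

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an orthonormal wavelet basis of $L^2(\mathbb Q_p)$ has at least $p-1$ generators, and we determine all bases with exactly $p-1$ generators. We assume nothing about support, regularity or the existence of a multiresolution analysis (MRA). We also prove that the Haar MRA is the only orthogonal MRA of $L^2(\mathbb Q_p)$ if and only if $p=2$. For every odd prime there is a continuum of others.

## 1. Introduction

Put $e(z)=e^{2\pi iz}$, $\chi(x)=e(\{x\}_p)$ and $\hat f(\xi)=\int_{\mathbb Q_p}f(x)\chi(x\xi)\,dx$. We regard $\Gamma=\mathbb Z[1/p]$ as a subset of both $\mathbb Q_p$ and $\mathbb R$, and we have $\chi=e$ on $\Gamma$. The standard set of translations is $I=\Gamma\cap[0,1)$. Let
$$T_af(x)=f(x-a),\qquad Df(x)=p^{1/2}f(x/p).$$
Then $DT_a=T_{pa}D$, $\widehat{T_af}(\xi)=\chi(a\xi)\hat f(\xi)$ and $\widehat{Df}(\xi)=p^{-1/2}\hat f(p\xi)$.

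A column $\Psi=(\psi_1,\dots,\psi_r)^T$ of $L^2$ functions is a *wavelet of rank $r$* if the functions $D^jT_a\psi_\nu$ ($j\in\mathbb Z$, $a\in I$) form an orthonormal basis of $L^2(\mathbb Q_p)$. The same system can be written
$$T_bD^j\psi_\nu,\qquad j\in\mathbb Z,\quad b\in\Gamma\cap[0,p^j),\quad 1\le\nu\le r.\tag{1}$$

Call $\phi\in L^2(\mathbb Q_p)$ an *orthonormal generator* if $\{T_a\phi\}_{a\in I}$ is orthonormal. Let $V_0$ be the closed span of this system and let $V_j=D^jV_0$. As in [SS], these spaces form an *MRA* with scaling function $\phi$ if they increase, have dense union and have trivial intersection. The *Haar MRA* has $\phi=1_{\mathbb Z_p}$ and $V_0=\{f:\operatorname{supp}\hat f\subset\mathbb Z_p\}$.

### Known results

A function is *band-limited* if its Fourier transform has compact support. A *test function* is band-limited and compactly supported.

- Kozyrev [K] found the first wavelet of rank $p-1$.
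- Shelkovich and Skopina [SS] described all compactly supported wavelet functions of the $2$-adic Haar MRA. Khrennikov, Shelkovich and Skopina [KSS] extended this to all $p$.
- Albeverio, Evdokimov and Skopina [AES] proved that the Haar MRA is the only MRA whose scaling function is a test function. King and Skopina [KS] proved a biorthogonal analogue, again for test functions.
- Evdokimov and Skopina [ES] proved that every band-limited wavelet arises from a wavelet of the Haar MRA by finitely many unitary mixings and regroupings of generators. They deduced that its rank is divisible by $p-1$.

### New results

**Theorem 1.** *Every wavelet has rank $r\ge p-1$. The wavelets of rank $p-1$ are exactly those given by*
$$\hat\psi_\nu=g\sum_{l=1}^{p-1}z_{\nu l}\,1_{l/p+\mathbb Z_p},\qquad \nu=1,\dots,p-1,\tag{2}$$
*where $(z_{\nu l})$ is a constant unitary matrix and $g$ is a measurable function with $|g|=1$.*

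Thus a function $\psi\in L^2(\mathbb Q_2)$ generates an orthonormal wavelet basis if and only if $|\hat\psi|=1_{1/2+\mathbb Z_2}$. The main theorem of [SS] is the case where $\psi$ is assumed to be compactly supported and to lie in the Haar wavelet space. Theorem 1 also shows that every wavelet basis of minimal rank consists of eigenfunctions of the fractional operators with symbols $|\xi|_p^\alpha$.

**Theorem 2.**

(a) *For $p=2$, the Haar MRA is the only MRA.*

(b) *For every odd prime $p$, there is a continuum of distinct MRAs.*

(c) *For any $p$, an MRA is the Haar MRA if $|\hat\phi|$ is continuous, in particular if $\phi\in L^1$.*

(d) *For any $p$, an MRA is the Haar MRA if $V_1\ominus V_0$ has an orthonormal basis consisting of the $I$-translates of some family of functions.*

So the uniqueness theorem of [AES] extends to all integrable scaling functions. It extends to all square-integrable ones exactly when $p=2$.

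Section 7 describes the compactly supported wavelets of every rank and shows that the rank hypothesis in Theorem 1 cannot be dropped. Wavelets outside the class of test functions are also the subject of Evdokimov's paper [E], which I was unable to consult. I therefore claim no priority for the existence of the non-band-limited wavelets given there as an example. Arbitrary wavelets of rank greater than $p-1$ are not classified here, and I do not know whether their rank must be divisible by $p-1$.

## 2. Preliminaries

The functions $p^{-n/2}\chi(b\xi)$, $b\in\Gamma\cap[0,p^n)$, form an orthonormal basis of $L^2$ on every ball of radius $p^n$. In particular, a bounded measurable function on $\mathbb Z_p$ that is invariant under $\xi\mapsto\xi+1$ is constant a.e. We refer to this as *ergodicity*.

A function $\phi$ is an orthonormal generator if and only if $w=|\hat\phi|^2$ satisfies
$$\int w(\xi)\chi(b\xi)\,d\xi=\delta_{b0}\qquad(b\in\Gamma,\ -1<b<1).\tag{3}$$

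**Lemma 3.** *Let $\phi$ be an orthonormal generator, let $w=|\hat\phi|^2$, and let $P_n$ be the orthogonal projection onto $V_n$. If $\hat f$ is bounded and supported in a ball of radius $p^n$, then*
$$\|P_nf\|^2=\int|\hat f(\xi)|^2w(p^n\xi)\,d\xi.\tag{4}$$
*In particular, $V_0$ determines $w$. Moreover $\bigcap_n V_n=\{0\}$. If $w=0$ outside $\mathbb Z_p$, then $(V_n)$ is the Haar MRA.*

*Proof.* Formula (4) is Parseval's identity for $\hat f(\xi)\overline{\hat\phi(p^n\xi)}$ on the ball.

Let $\hat f=1_B$, where $B$ is a ball of radius at most $1$ with $0\notin B$. Then, as $n\to+\infty$,
$$\|P_{-n}f\|^2\le\sum_{b\in I}|\langle f,T_bD^{-n}\phi\rangle|^2=\int_{p^{-n}B}w\longrightarrow0 .$$
Such $f$ span a dense subspace, so $\bigcap V_n=\{0\}$.

If $w=0$ outside $\mathbb Z_p$, then (3) gives $w=1_{\mathbb Z_p}$. The functions $\chi(a\xi)\hat\phi(\xi)$, $a\in I$, then form an orthonormal basis of $L^2(\mathbb Z_p)$. ∎

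A family $(E_\gamma)$ in a Hilbert space is a *Parseval frame* if $\sum_\gamma|\langle F,E_\gamma\rangle|^2=\|F\|^2$ for all $F$. For a compactly supported function $f$ on $\mathbb R$, write $f^\vee(z)=\int_{\mathbb R}f(t)e(zt)\,dt$.

The next lemma transfers the problem to the real line. It is in the spirit of the duality for cut-and-project sets [MM].

**Lemma 4.** *Let $g_i\in L^2(\mathbb Q_p)$ and $\ell_i>0$ be countable families such that the system $T_ag_i$, $a\in\Gamma\cap[0,\ell_i)$, taken over all $i$, is orthonormal. Then for a.e. $\xi\in\mathbb Z_p$ the vectors*
$$E_\gamma=\big(\hat g_i(\xi+\gamma)\,e(\gamma t)\big)_i,\qquad\gamma\in\Gamma,$$
*belong to $\bigoplus_iL^2(0,\ell_i)$ and form a Parseval frame of this space.*

*Proof.* Take $f\in C_c^\infty(0,\ell_i)$ and $\tilde f\in C_c^\infty(0,\ell_k)$, and put $K(t)=\int f(s+t)\overline{\tilde f(s)}\,ds$. Then $K$ is supported in $(-\ell_k,\ell_i)$, and $K^\vee=f^\vee\overline{\tilde f^\vee}$ on $\mathbb R$. Put
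$$q=\hat g_i\overline{\hat g_k}\in L^1(\mathbb Q_p),\qquad \Theta(\xi)=\sum_{\gamma\in\Gamma}q(\xi+\gamma)K^\vee(\gamma).$$
Write $\gamma=c+n$ with $c\in I$ and $n\in\mathbb Z$. Since $\sum_n|K^\vee(c+n)|$ is bounded in $c$, the series converges absolutely in $L^1(\mathbb Z_p)$.

For $a\in I$, Poisson summation gives
$$\sum_nK^\vee(c+n)\,e(-a(c+n))=\sum_nK(a+n)\,e(nc).$$
Also $e(nc)=\chi(n\eta)$ for $\eta\in c+\mathbb Z_p$. Therefore
$$\begin{aligned}\int_{\mathbb Z_p}\Theta(\xi)\chi(a\xi)\,d\xi&=\sum_{c\in I}\sum_nK(a+n)\int_{c+\mathbb Z_p}q(\eta)\chi((a+n)\eta)\,d\eta\\&=\sum_nK(a+n)\langle T_{a+n}g_i,g_k\rangle .\end{aligned}$$
By hypothesis, $\langle T_bg_i,g_k\rangle=\delta_{ik}\delta_{b0}$ for $b\in\Gamma\cap(-\ell_k,\ell_i)$. Hence $\Theta=\delta_{ik}K(0)$ a.e.

It follows that every finite family $f_i\in C_c^\infty(0,\ell_i)$ satisfies
$$\sum_{\gamma\in\Gamma}\Big|\sum_i\hat g_i(\xi+\gamma)f_i^\vee(\gamma)\Big|^2=\sum_i\|f_i\|^2\quad\text{for a.e. }\xi\in\mathbb Z_p .$$
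Outside a single null set, this holds on a countable dense $\mathbb Q(\sqrt{-1})$-linear space of such families. Each term on the left is at most the right side, so $\|E_\gamma\|\le1$. The identity then extends by continuity to the whole direct sum. ∎

## 3. A periodicity lemma

Let $\Lambda=p^{-1}\mathbb Z$.

**Lemma 5.** *Let $u_\gamma\in\mathbb C^{p-1}$ for $\gamma\in\Lambda$. If the functions $u_\gamma e(\gamma t)$ form a Parseval frame of $L^2((0,1);\mathbb C^{p-1})$, then $|u_{\gamma+1}|=|u_\gamma|$ for all $\gamma$.*

*Proof.* The matrices $A_\gamma=u_\gamma u_\gamma^*$ have rank at most $1$ and norm at most $1$. Consider the tempered distribution $\mu(t)=\sum_\gamma A_\gamma e(-\gamma t)$. The polarized Parseval identity says that $\mu(t-s)=\delta(t-s)\,\mathrm{Id}$ on $(0,1)^2$. Hence $\mu=\delta\cdot\mathrm{Id}$ on $(-1,1)$. Testing against $\theta(t)e(zt)$ gives
$$\sum_{\gamma\in\Lambda}A_\gamma\,\theta^\vee(z-\gamma)=\theta(0)\,\mathrm{Id}\qquad(\theta\in C_c^\infty(-1,1),\ z\in\mathbb C).\tag{5}$$

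*A meromorphic matrix function.* For $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$, put
$$H_\eta(z)=\sum_{\gamma\in\Lambda}A_\gamma\,\frac{\eta^\vee(z-\gamma)}{2\pi i(\gamma-z)} .$$
This function is meromorphic. Its poles are at most simple and lie in $\Lambda$, with residues $-A_\gamma/2\pi i$. It is bounded on the strip $|\operatorname{Im}z|\le1$ outside the discs of radius $1/(4p)$ centred at the points of $\Lambda$.

Applying (5) to $\theta(t)=\int_{-1}^t(\eta_1-\eta_2)$ gives $H_{\eta_1}-H_{\eta_2}=\theta(0)\,\mathrm{Id}$. So all $\eta$ supported in $(0,1)$ give the same function $H$, and all $\eta$ supported in $(-1,0)$ give $H+\mathrm{Id}$.

Fix $\eta_0\in C_c^\infty(0,1)$ with integral $1$. For $y=\operatorname{Im}z\ge1$, choose $\eta(t)=y\,\eta_0(y(1-t))$. Then $\eta^\vee(\zeta)=e(\zeta)\,\eta_0^\vee(-\zeta/y)$. Integration by parts gives $|\eta_0^\vee(s)|\le C/|s|$ on the lines $|\operatorname{Im}s|=1$. Thus
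$$\|H(z)\|\le C|e(z)|\sum_{\gamma\in\Lambda}\frac y{|z-\gamma|^2},$$
and the sum is bounded for $y\ge1$. Using $\eta(-t)$ in the lower half-plane, we obtain
$$H(z)=O(|e(z)|)\ \ (\operatorname{Im}z\ge1),\qquad H(z)+\mathrm{Id}=O(|e(-z)|)\ \ (\operatorname{Im}z\le-1).\tag{6}$$

*A determinant.* Define
$$G(\lambda,z)=(1-e(pz))\,\det\!\big(\mathrm{Id}+(1-\lambda e(-z))H(z)\big).$$
This is a polynomial in $\lambda$ of degree at most $p-1$. The residues of $H$ have rank at most one, so the determinant has at most simple poles. Hence $G$ is entire in $z$.

Let $\lambda^p=1$. At a point where $e(z)=\lambda$, the matrix is holomorphic and $1-e(pz)$ vanishes. So $G(\lambda,z)/(e(z)-\lambda)$ is entire. This quotient is also bounded:

- For $\operatorname{Im}z\ge1$, boundedness is immediate from (6).
- For $\operatorname{Im}z\le-1$, the matrix equals $(\mathrm{Id}+H)-\lambda e(-z)H=O(|e(-z)|)$. It has size $p-1$, so $G=O(|e(z)|)$.
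- In the strip, the quotient is bounded outside the discs, and hence inside them by the maximum principle.

By Liouville's theorem the quotient is constant. So $G(\lambda,z+1)=G(\lambda,z)$ for $p$ values of $\lambda$, and therefore for all $\lambda$.

Consequently $\det(\mathrm{Id}+sH(z))$ is $1$-periodic in $z$ for every $s\in\mathbb C$. The coefficient of $s$ is $\operatorname{tr}H(z)$, whose residue at $\gamma$ is $-|u_\gamma|^2/2\pi i$. The lemma follows. ∎

## 4. Proof of Theorem 1

Let $\Psi$ be a wavelet of rank $r$.

**Step 1: translation by 1.** We begin with an observation from [ES, §4]. Let $b\in\Gamma$ with $0<b<p^j$. For small $\varepsilon>0$ in $\Gamma$, the operator $T_{-\varepsilon}$ maps $T_1\psi_\nu$ and $T_bD^j\psi_\mu$ to distinct members of the basis (1). These two functions are therefore orthogonal. Hence
$$T_1\Psi=\sum_{k\in\mathbb Z}U_kD^k\Psi$$
for some $r\times r$ matrices $U_k$. Applying $D^j$ gives $T_{p^j}D^j\Psi=\sum_kU_{k-j}D^k\Psi$.

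The same use of $T_{-\varepsilon}$ shows that the functions $T_{p^j}D^j\psi_\nu$ are orthonormal. So the block matrix $\mathcal U=(U_{k-j})_{j,k}$ satisfies $\mathcal U\mathcal U^*=\mathrm{Id}$ on $\ell^2(\mathbb Z;\mathbb C^r)$. It is a convolution operator whose symbol is a finite square matrix. Hence $\mathcal U$ is unitary.

Put $v_j(\xi)=p^{-j/2}\hat\Psi(p^j\xi)$ and $v(\xi)=(v_j(\xi))_{j\in\mathbb Z}$. The integral of $\sum_j|v_j|^2$ over any sphere $|\xi|_p=p^n$ equals $r$, so $v(\xi)\in\ell^2$ a.e. Completeness of (1) gives $v(\xi)\ne0$ a.e. Taking Fourier transforms, we get
$$(\mathcal Uv(\xi))_j=\chi(p^j\xi)\,v_j(\xi)\quad\text{a.e.}\tag{7}$$

**Step 2: an orthonormal basis of exponentials.** Let $\mathcal G=\bigoplus_{j\in\mathbb Z}L^2((0,p^j);\mathbb C^r)$. By Lemma 4, for a.e. $\xi\in\mathbb Z_p$ the vectors
$$E_\gamma=(v_j(\xi+\gamma)e(\gamma t))_j,\qquad\gamma\in\Gamma,$$
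form a Parseval frame of $\mathcal G$. Fix such a $\xi$, for which the conclusions of Step 1 also hold at every point of $\xi+\Gamma$.

Call a pair $(x,\gamma)\in\ell^2(\mathbb Z;\mathbb C^r)\times\Gamma$ *admissible* if $\sum_j p^j|x_j|^2<\infty$ and $(\mathcal Ux)_j=\chi(p^j(\xi+\gamma))x_j$ for all $j$. Put $E(x,\gamma)=(x_je(\gamma t))_j\in\mathcal G$. For two admissible pairs,
$$\begin{aligned}2\pi i(\gamma-\gamma')\,\langle E(x,\gamma),E(x',\gamma')\rangle&=\sum_j\big(e(p^j(\gamma-\gamma'))-1\big)\langle x_j,x_j'\rangle\\&=\langle\mathcal Ux,\mathcal Ux'\rangle-\langle x,x'\rangle=0 .\end{aligned}\tag{8}$$
By (7), the pairs $(v(\xi+\gamma),\gamma)$ are admissible. So the $E_\gamma$ are nonzero and pairwise orthogonal. Since they form a Parseval frame, they form an orthonormal basis. The equalities $\|E_\gamma\|=1$ give
$$\sum_{j\in\mathbb Z}|\hat\Psi(p^j\eta)|^2=1\quad\text{for a.e. }\eta\in\mathbb Q_p.\tag{9}$$

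Define $\sigma(\eta)=\sum_{j<0}|\hat\Psi(p^j\eta)|^2$. By (9), $\sigma(p^n\eta)\to1$ a.e. as $n\to+\infty$.

We claim that $\sigma>0$ a.e. on $\mathbb Z_p$. Suppose $\sigma(\xi)=0$. Then $v_j(\xi)=0$ for $j<0$, while $\chi(p^j)=1$ for $j\ge0$. So $(v(\xi),1)$ is admissible. By (8), $E(v(\xi),1)$ is a nonzero multiple of $E_1$, and hence $\sigma(\xi+1)=0$. By ergodicity, the set $\{\sigma=0\}\cap\mathbb Z_p$ has measure $0$ or $1$. Measure $1$ is excluded because $\sigma(p^n\eta)\to1$.

**Step 3: the lower bound.** On the ball $B=p^{-1}\mathbb Z_p$ we may now define
$$u_j(\eta)=v_j(\eta)/\sqrt{\sigma(p\eta)}\qquad(j\le0).$$
These vectors satisfy $\sum_{j\le0}p^j|u_j(\eta)|^2=1$. Denote their coordinates by $u_{j\nu}$.

For $j\ge1$, the exponentials $e(\gamma t)$, $\gamma\in\Lambda$, are orthogonal on $(0,p^j)$. So the vectors $E_\gamma$, $\gamma\in\Lambda$, remain orthogonal when their components with $j\ge1$ are deleted. In other words, the system
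$$\big(u_j(\xi+\gamma)e(\gamma t)\big)_{j\le0},\qquad\gamma\in\Lambda,\tag{10}$$
is orthonormal. For $j\le0$ and $f\in L^2(0,p^j)$, Bessel's inequality gives
$$\sum_{\gamma\in\Lambda}|u_{j\nu}(\xi+\gamma)|^2|f^\vee(\gamma)|^2\le\|f\|^2 .\tag{11}$$
Since $p^j\le1$, we have $\sum_{n\in\mathbb Z}|f^\vee(c+n)|^2=\|f\|^2$ for every real $c$. So the integral of the left side of (11) over $\xi\in\mathbb Z_p$ equals $\|f\|^2\int_B|u_{j\nu}|^2$. Hence $\int_B|u_{j\nu}|^2\le1$, and
$$p=\int_B1=\sum_{j\le0}p^j\sum_{\nu=1}^r\int_B|u_{j\nu}|^2\le\frac{rp}{p-1}.$$
This proves $r\ge p-1$.

**Step 4: low frequencies vanish.** From now on let $r=p-1$. Equality in the last display forces $\int_B|u_{0\nu}|^2=1$ for every $\nu$. So, for a.e. $\xi$, equality holds in (11) for $j=0$, for all $\nu$, and for all $f$ in a countable dense set.

The summand $j=0$ of $\mathcal G$ therefore lies in the closed span of (10). Projecting (10) onto this summand shows that the functions $u_0(\xi+\gamma)e(\gamma t)$, $\gamma\in\Lambda$, form a Parseval frame of $L^2((0,1);\mathbb C^{p-1})$.

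Lemma 5 gives $|u_0(\xi+1)|=|u_0(\xi)|$ a.e. on $\mathbb Z_p$. By ergodicity,
$$|u_0(\xi)|^2=|\hat\Psi(\xi)|^2/\sigma(p\xi)$$
is constant a.e. on $\mathbb Z_p$. Replace $\xi$ by $p^n\xi$ and let $n\to\infty$. By (9), the numerator tends to $0$ and the denominator tends to $1$. So the constant is $0$, and $\hat\Psi=0$ a.e. on $\mathbb Z_p$.

**Step 5: conclusion.** Integrating (9) over $|\eta|_p=1$ and using Step 4, we get
$$\frac{p-1}p=\int\frac{|\hat\Psi(\eta)|^2}{|\eta|_p}\,d\eta\le\frac1p\int|\hat\Psi|^2=\frac{p-1}p .$$
Hence $\hat\Psi$ is supported on the sphere $|\eta|_p=p$, and $|\hat\Psi|=1$ there by (9).

For $k\ne0$, the Fourier transforms of $T_1\Psi$ and $D^k\Psi$ have disjoint supports, so $U_k=0$. Thus $U_0$ is unitary. By (7), $U_0\hat\Psi=e(l/p)\hat\Psi$ on $l/p+\mathbb Z_p$ for $l=1,\dots,p-1$. These $p-1$ eigenvalues are distinct, so the eigenspaces are mutually orthogonal lines. Taking a unit vector from each line as a column of $(z_{\nu l})$ gives (2).

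Conversely, the functions $\chi(a\xi)g(\xi)1_{l/p+\mathbb Z_p}(\xi)$, with $a\in I$ and $1\le l\le p-1$, form an orthonormal basis of $L^2(\{|\xi|_p=p\})$. Unitary mixing in $l$ preserves this property, and the dilates of the sphere partition $\mathbb Q_p\setminus\{0\}$. So (2) defines a wavelet. ∎

## 5. Uniqueness of the Haar MRA

### Masks

Let $\Sigma$ be the compact group of all characters $\omega$ of the discrete group $\Gamma$, with its Haar probability measure. A function $h\in L^2(\Sigma)$ has an expansion $h(\omega)=\sum_{b\in\Gamma}h_b\,\omega(b)$. Its *spectrum* is the set $\{b:h_b\ne0\}$.

If the spectrum is bounded in $\mathbb R$, put
$$h^\flat(\xi)=\sum_bh_b\,\chi(b\xi)\qquad(\xi\in\mathbb Q_p).$$
This series converges in $L^2$ on each coset of $\mathbb Z_p$, because the characters with $b\in[n,n+1)$ are orthonormal there.

If also $M=|h|^2\in L^2(\Sigma)$, then
$$|h^\flat|^2=M^\flat .\tag{12}$$
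Indeed, for trigonometric polynomials $h$ and $a,c\in I$ we have
$$\int_{c+\mathbb Z_p}|h^\flat(\xi)|^2\chi(-a\xi)\,d\xi=\sum_{n\in\mathbb Z}M_{a+n}\,e(nc).$$
For spectra in a fixed bounded interval, the sum has boundedly many terms and both sides are continuous in $h\in L^2(\Sigma)$. So the identity holds for all $h$ with bounded spectrum. It shows that the two sides of (12) have the same Fourier coefficients on each coset.

Suppose that $h$ has spectrum in $[0,p-1]$ and that $f$ is an orthonormal generator. Put
$$R_hf=\sum_bh_bT_bDf,\qquad\text{so that}\qquad\widehat{R_hf}(\xi)=p^{-1/2}h^\flat(\xi)\hat f(p\xi).$$
The functions $T_cDf$, $c\in\Gamma\cap[0,p)$, are orthonormal, and $a+b\in[0,p)$ whenever $a\in I$ and $h_b\neq0$. Hence $T_aR_hf$ lies in their closed span, and
$$\langle T_aR_hf,T_{a'}R_hf\rangle=(|h|^2)_{a'-a}\qquad(a,a'\in I).\tag{13}$$

In the rest of this section, $\phi$ is the scaling function of an MRA and $w=|\hat\phi|^2$. Formula (4) with $f=1_{\mathbb Z_p}$ gives
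$$\int_{\mathbb Z_p}w(p^n\xi)\,d\xi\to1\qquad(n\to\infty).\tag{14}$$

### Proof of Theorem 2(a)

Let $p=2$, $g=D\phi$ and $c_b=\langle\phi,T_bg\rangle$. For $a\in I$, the inclusion $T_a\phi\in V_1$ gives the orthogonal expansion
$$\phi=\sum_{-a\le b<2-a}c_bT_bg .$$
Fix $a>0$, subtract the expansion for some $a'\in I$ with $a'<a$, and let $a'\uparrow a$. This yields
$$c_{-a}T_{-a}g=c_{2-a}T_{2-a}g .$$

Suppose $c_{2-a}\ne0$ for some $a\in I\setminus\{0\}$. Then $T_2g$ is a multiple of $g$, so $T_1\phi$ is a multiple of $\phi$. Hence $w$ is supported in a single coset of $\mathbb Z_2$. By (14) this coset is $\mathbb Z_2$, and Lemma 3 applies.

Otherwise $\phi=R_h\phi$ for some $h$ with spectrum in $[0,1]$. By (13), $|h|^2=1+2\operatorname{Re}(\kappa\,\omega(1))$ for some $\kappa\in\mathbb C$. By (12),
$$w(\xi)=\big(\tfrac12+\operatorname{Re}(\kappa\chi(\xi))\big)\,w(2\xi).$$
On $\mathbb Z_2$ the factor is the constant $\frac12+\operatorname{Re}\kappa$, which equals $1$ by (14). So the factor vanishes on $|\xi|_2=2$, where $\chi(\xi)=-1$. By induction, $w=0$ on every sphere $|\xi|_2=2^k$ with $k\ge1$. Lemma 3 applies again. ∎

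### Proof of Theorem 2(c)

If $w$ is continuous, (14) gives $w(0)=1$. Apply Lemma 4 to $\phi$ alone and test the frame on the constant function $1$. With $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$, this gives
$$\sum_{\gamma\in\Gamma}w(\xi+\gamma)\operatorname{sinc}^2\gamma=1\quad\text{for a.e. }\xi\in\mathbb Z_p .$$
For $\gamma\in\Gamma\setminus\mathbb Z$, the inequality $w(\xi)+w(\xi+\gamma)\operatorname{sinc}^2\gamma\le1$ then holds everywhere on $\mathbb Z_p$ by continuity. At $\xi=0$ it gives $w(\gamma)=0$. These $\gamma$ are dense in $\mathbb Q_p\setminus\mathbb Z_p$, so Lemma 3 applies. ∎

### Proof of Theorem 2(d)

Let $\{T_a\psi_\nu\}$ be an orthonormal basis of $W_0=V_1\ominus V_0$. Formula (4), applied to $\phi$ and to each $\psi_\nu$, gives
$$\sum_\nu|\hat\psi_\nu(\xi)|^2=w(p\xi)-w(\xi).$$
Integration shows that there are exactly $p-1$ functions $\psi_\nu$. They form a wavelet, so by Theorem 1 the space $W_0$ consists of all $f$ with $\hat f$ supported on $|\xi|_p=p$. Hence $V_0=\bigoplus_{j<0}D^jW_0$ is the Haar space. ∎

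## 6. Non-Haar MRAs: proof of Theorem 2(b)

We use the following classical theorem of Helson and Lowdenslager ([HL]; see also [R, Chapter 8]), for the order that $\Gamma$ inherits from $\mathbb R$. Let $H^2\subset L^2(\Sigma)$ consist of the functions with spectrum in $[0,\infty)$.

> If $M\ge0$ and $M,\log M\in L^1(\Sigma)$, then $M=|h|^2$ for some $h\in H^2$ that is *outer*: the functions $\omega(b)h$, $b\in\Gamma$, $b\ge0$, span a dense subspace of $H^2$.

Let $p$ be odd. Fix $0<\alpha<1/2$ with $\tan(\pi\alpha/2)\le1/(2p)$. Let $Q$ be the closed convex sector $\{\rho e^{it}:0\le\rho\le1,\ |t|\le\pi\alpha/2\}$.

**Lemma 6.** *There is a function $A\in L^2(\Sigma)$ with spectrum in $[0,1)$, with values in $Q$ a.e., and with positive mean, such that for some constant $C$*
$$0\le\operatorname{Re}A^\flat(\xi)\le C|\xi|_p^{\alpha/2}\quad\text{for a.e. }\xi\in\mathbb Z_p .$$

*Proof.* Put
$$G_N(\omega)=1+\sum_{n=1}^N\frac{p^{-n/2}}{1-(1-p^{-n})\,\omega(p^{-n})}.$$
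As a function of the variable $\omega(p^{-N})$, this is holomorphic near the closed unit disc, and each summand has positive real part on that disc. So $G_N^{-\alpha}$ takes values in $Q$ and has an absolutely convergent Fourier series with spectrum in $p^{-N}\mathbb Z_{\ge0}$. Its mean is
$$\Big(1+\sum_{n=1}^Np^{-n/2}\Big)^{-\alpha}\ge(1-p^{-1/2})^\alpha .$$

For $t\in\mathbb R$, let $e_t\in\Sigma$ be the character $b\mapsto e(tb)$. Define
$$A_N(\omega)=\int_{\mathbb R}G_N(\omega e_t)^{-\alpha}\operatorname{sinc}^2t\,dt .$$
This averaging multiplies the $b$-th coefficient by $\max(1-|b|,0)$. So $A_N$ is a trigonometric polynomial with spectrum in $[0,1)$, with values in $Q$, and with the same mean. Also $A_N^\flat(\xi)=A_N(\omega_\xi)\in Q$, where $\omega_\xi(b)=\chi(b\xi)$.

Let $1\le n\le N$ and $\xi\in p^n\mathbb Z_p$. Then $(\omega_\xi e_t)(p^{-n})=e(t/p^n)$. With $s=1-p^{-n}$,
$$\operatorname{Re}\frac1{1-s\,e(t/p^n)}\ge\frac{1-s}{|1-s\,e(t/p^n)|^2}\ge\frac{p^n}{(1+2\pi|t|)^2}.$$
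Hence $|G_N(\omega_\xi e_t)|\ge p^{n/2}(1+2\pi|t|)^{-2}$, and
$$|A_N^\flat(\xi)|\le Cp^{-n\alpha/2},\qquad C=\int_{\mathbb R}(1+2\pi|t|)^{2\alpha}\operatorname{sinc}^2t\,dt .$$
The constant is finite because $2\alpha<1$. Since $C\ge1$, the bound also holds for $n=0$.

Let $A$ be a weak limit in $L^2(\Sigma)$ of a subsequence of $(A_N)$. On functions with spectrum in $[0,1)$, the map $\flat$ is an isometry into $L^2(\mathbb Z_p)$. So $A_N^\flat\to A^\flat$ weakly along the same subsequence. The conditions on the spectrum, the values and the mean are closed and convex, as are the bounds on each $p^n\mathbb Z_p$. They therefore pass to the limit. ∎

**Step 1: the mask.** For $|\zeta|=1$ put
$$F(\zeta)=\frac1p\,\big|1+\zeta+\dots+\zeta^{p-1}\big|^2,\qquad L(\zeta)=\zeta+\zeta^2+\dots+\zeta^{(p-1)/2}.$$
For small $\varepsilon>0$ define
$$M(\omega)=F(\omega(1))-\varepsilon\operatorname{Re}\big(A(\omega)L(\omega(1))\big).$$
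The product $A(\omega)L(\omega(1))$ has spectrum in $[1,(p+1)/2)$. This interval lies in $[1,p-1]$ because $p\ge3$. Hence
$$M_0=1,\qquad M_b=0\quad\text{if }0<|b|<1\text{ or }|b|>p-1 .\tag{15}$$

The zeros of $F$ are the $p$-th roots of unity other than $1$, and $\operatorname{Re}L=-1/2$ at each of them. So $F$ is bounded away from zero outside the open set $O=\{\operatorname{Re}L<-1/4\}$. If $\omega(1)\in O$, then the bound $|L|\le p/2$ and the choice of $\alpha$ give
$$\operatorname{Re}(AL)\le\Big(-\frac14+\frac1{2p}\cdot\frac p2\Big)\operatorname{Re}A=0 .$$
Thus $M\ge\frac12F(\omega(1))$ a.e. for all small $\varepsilon$. Since $M$ is bounded and $\omega(1)$ is uniformly distributed on the circle, $\log M$ is integrable.

Write $M=|h|^2$ with $h$ outer. Let $b>p-1$. By (15), the function $\omega(-b)h$ is orthogonal to $\omega(b')h$ for every $b'\ge0$. It is therefore orthogonal to $1\in H^2$, which means $h_b=0$. So $h$ has spectrum in $[0,p-1]$. By (13) and (15), $R_h$ maps orthonormal generators to orthonormal generators.

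By (12), $|h^\flat|^2=M^\flat$. On $\mathbb Z_p$ we have
$$p^{-1}M^\flat=1-\varepsilon\beta,\qquad \beta=\frac{p-1}{2p}\operatorname{Re}A^\flat .$$
By Lemma 6, $0\le\beta(\xi)\le C|\xi|_p^{\alpha/2}$ and $\int_{\mathbb Z_p}\beta>0$. Put $\vartheta=p^{-\alpha/2}$, and assume also that $C\varepsilon/(1-\vartheta)\le1/2$.

**Step 2: the cascade iteration loses no mass.** Let $\phi_n=R_h^n1_{\mathbb Z_p}$ and $w_n=|\hat\phi_n|^2$. Every $w_n$ satisfies (3), and
$$w_n(\xi)=1_{\mathbb Z_p}(p^n\xi)\prod_{j=0}^{n-1}p^{-1}M^\flat(p^j\xi).$$
In particular, $w_{n+1}(\xi)=w_n(\xi)(1-\varepsilon\beta(p^n\xi))$ for $|\xi|_p\le p^n$.

Let $X_0=\mathbb Z_p$, and let $X_k=\{|\xi|_p=p^k\}$ for $k\ge1$. On $X_k$, the sequence $w_n$ vanishes for $n<k$ and is nonincreasing for $n\ge k$. So it has a pointwise limit $w$.

Put $x_k=\int_{X_k}w_k$, so that $x_0=1$. Since $w_n$ and $w_{n+1}$ both have integral $1$,
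$$x_{n+1}=\int_{|\xi|_p\le p^n}(w_n-w_{n+1})=\varepsilon\int_{|\xi|_p\le p^n} w_n(\xi)\beta(p^n\xi)\,d\xi\le C\varepsilon\sum_{k=0}^n\vartheta^{\,n-k}x_k .$$
Summing over $n$ gives $\sum_{k\le N+1}x_k\le1+\frac12\sum_{k\le N}x_k$. Hence $\sum_kx_k\le2$.

So the integrable function $\sum_kw_k1_{X_k}$ dominates every $w_n$. Therefore $w_n\to w$ in $L^1$, and $w$ satisfies (3). Moreover
$$w(\xi)=p^{-1}|h^\flat(\xi)|^2\,w(p\xi).\tag{16}$$
On $\mathbb Z_p$ we have $w(\xi)=\prod_{j\ge0}(1-\varepsilon\beta(p^j\xi))$, so
$$1-\tfrac12|\xi|_p^{\alpha/2}\le w(\xi)\le1\quad\text{for a.e. }\xi\in\mathbb Z_p.\tag{17}$$

**Step 3: the scaling function.** Write $h^\flat=u\,|h^\flat|$ with $u$ measurable and $|u|=1$. Define a unimodular function $\tau$ by setting $\tau=1$ on $|\xi|_p=1$ and requiring $\tau(\xi)=u(\xi)\tau(p\xi)$. Let $\hat\phi=\tau\sqrt w$.

By (3), $\phi$ is an orthonormal generator. By (16), $\phi=R_h\phi$. So $T_a\phi\in V_1$ for all $a\in I$, and the spaces $V_j$ increase. Their intersection is trivial by Lemma 3. By (4) and (17), $\|P_nf\|\to\|f\|$ for every test function $f$, so their union is dense. Thus $(V_j)$ is an MRA.

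Finally, $V_0$ determines $w$, and $w(\xi)/w(p\xi)=1-\varepsilon\beta(\xi)$ on $\mathbb Z_p$. The function $\beta$ is nonzero and does not depend on $\varepsilon$. So different small values of $\varepsilon>0$ give different MRAs, and none of them is the Haar MRA. ∎

## 7. Compactly supported wavelets of higher rank

The operators $S_k=T_kD$, $0\le k<p$, are isometries of $L^2(\mathbb Z_p)$ onto the subspaces $L^2(k+p\mathbb Z_p)$. For a closed subspace $\Phi\subset L^2(\mathbb Z_p)$, put $\Phi^+=\bigoplus_kS_k\Phi$. Call $\Phi$ *self-similar* if $\Phi\subset\Phi^+$. Equivalently, the function $f(k+px)$ of $x\in\mathbb Z_p$ belongs to $\Phi$ for all $f\in\Phi$ and $0\le k<p$.

If $\Psi$ is supported in $p^{-N}\mathbb Z_p$ with $N\ge0$, the $p^Nr$ functions $T_kD^N\psi_\nu$, $0\le k<p^N$, are supported in $\mathbb Z_p$ and generate the same system (1). So it suffices to treat support in $\mathbb Z_p$. The sufficiency part of the next statement adapts a standard real construction [A, MX].

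**Proposition 7.** *A column $\Psi$ supported in $\mathbb Z_p$ is a wavelet if and only if it is an orthonormal basis of $\Phi^+\ominus\Phi$ for a nonzero finite-dimensional self-similar space $\Phi$. In that case $r=(p-1)\dim\Phi$. Hence every compactly supported wavelet has rank divisible by $p-1$.*

*Proof.* Let $\Phi$ be such a space. Take $0\ne f\in\Phi$ and an $L^2$-Lebesgue point $x_0$ with $f(x_0)\ne0$. Choose integers $0\le k_n<p^n$ with $k_n\equiv x_0\pmod{p^n}$. The functions $f(k_n+p^nx)$ lie in $\Phi$ and converge in $L^2(\mathbb Z_p)$ to the constant $f(x_0)$. So $1_{\mathbb Z_p}\in\Phi$.

Put $Y=\bigoplus_{a\in I}T_a\Phi$. Then $DY=\bigoplus_{a\in I}T_a\Phi^+\supset Y$. The union of the spaces $D^jY$ is dense, because $Y$ contains the Haar space. For compactly supported $f$ and large $n$, the projection of $f$ onto $D^{-n}Y$ has norm $\|P_\Phi D^nf\|$. This tends to $0$, because $D^nf\to0$ weakly and $\Phi$ is finite-dimensional. Hence $L^2(\mathbb Q_p)=\bigoplus_jD^j(DY\ominus Y)$, which proves sufficiency.

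Conversely, let $\Psi$ be a wavelet supported in $\mathbb Z_p$. Let $\Phi$ be the orthogonal complement in $L^2(\mathbb Z_p)$ of all the functions $S_{k_1}\cdots S_{k_j}\psi_\nu$, $j\ge0$. Then $\Phi^+=\Phi\oplus\operatorname{span}\Psi$. These functions are exactly the members of (1) with $j\ge0$ that do not vanish on $\mathbb Z_p$.

The functions $f_c$ with $\hat f_c=1_{c+\mathbb Z_p}$, $c\in I$, form an orthonormal basis of $L^2(\mathbb Z_p)$. By (4) and (9),
$$\|P_\Phi f_c\|^2=1-\sum_{j\ge0}\int_{c+\mathbb Z_p}|\hat\Psi(p^j\xi)|^2d\xi=\int_{c+\mathbb Z_p}\sigma .$$
Summing over $c$ gives $\dim\Phi=\int\sigma=r\sum_{j<0}p^j=r/(p-1)$. ∎

**Example.** Let $\rho(\sum_{i\ge0}x_ip^i)=\sum_{i\ge0}x_ip^{-i-1}$ be the Monna map from $\mathbb Z_p$ onto $[0,1]$, used for wavelets in [K]. Since $\rho(k+px)=(k+\rho(x))/p$, the polynomials in $\rho$ of degree less than $d$ form a self-similar space. The resulting wavelet of rank $d(p-1)$ is the pull-back of a $p$-ary version of Alpert's multiwavelet [A].

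The locally constant functions in $\Phi^+\ominus\Phi$ form a space of dimension at most $p-1$. So this wavelet is not band-limited when $d\ge2$. For $p=2$, rank one is therefore the only rank in which every wavelet is band-limited.
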